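# The size of the remainder in the semi-classical trace formula beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat M$ be the Weyl quantization of a smooth Anosov perturbation of a hyperbolic automorphism of the torus, and let $t_E$ be the Ehrenfest time. Faure proved that the Gutzwiller formula for $\mathrm{Tr}\,\hat M^t$, truncated at order $J$, holds for $t\le Ct_E$ with an error $O(\hbar^{J/2-C})$. He asked whether the errors of the individual periodic orbits cancel down to $\hbar^{J/2}$. We prove that for almost every perturbation, in the sense of prevalence, the error is $O(\hbar^{J/2-\varepsilon})$ for all $J$, $C$ and $\varepsilon>0$. In particular the uncorrected Gutzwiller formula is then valid at every multiple of $t_E$. We also prove that the cancellation can fail completely: for $C\le2$, the optimal exponent valid for all perturbations is $(J-C)/2$.

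## 1 Introduction

A semi-classical formula describes a wave of short wavelength by a sum over classical trajectories. Each term is known up to a small error, governed by the Planck constant $\hbar$. When the classical motion is chaotic, the number of terms grows exponentially with time. The accuracy of the formula then depends on how these many small errors combine.

### 1.1 The remainder problem in quantum chaos

Let $M$ be an area preserving Anosov map of the torus, $\hat M$ its quantization and $\lambda$ its topological entropy. The Ehrenfest time is $t_E=\lambda^{-1}\log(1/\hbar)$. The trace formula approximates $\mathrm{Tr}\,\hat M^t$ by a sum over the fixed points of $M^t$. Following [Fa], we say that it is truncated at the even order $J$ if the powers $\hbar^s$ with $s<J/2$ are kept in each term, and we write $R_J$ for the remainder. Gutzwiller's original formula is the case $J=2$.

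At time $t=Ct_E$ there are about $\hbar^{-C}$ terms. Each has an error of order roughly $\hbar^{J/2+C/2}$, multiplied by a rapidly oscillating phase. Independent phases would give a total of order $\hbar^{J/2}$, as at fixed time. Faure observed this size numerically and left its explanation as an open problem [Fa, §6.2]. He also suggested that the error for $J=2$ could be $O(\hbar)$ throughout the logarithmic range [Fa, §7].

### 1.2 Earlier results

**Fixed time and small multiples of $t_E$.** At fixed time the full expansion is classical, see [CRR, SZ]. For Anosov flows, trace formulae up to a small multiple of $\log(1/\hbar)$ are proved in [JPT] and, with $\hbar$-dependent perturbations, by Moy [Mo1].

**Any multiple of $t_E$.** For perturbed cat maps, [Fa] gives $R_J=O(\hbar^{J/2-C})$ when $t\le Ct_E$. The proof adds the moduli of the errors, so more corrections are needed as $C$ grows.

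**Operators built from the classical dynamics.** Faure and Tsujii [FT] extract a quantum operator from the prequantum transfer operator. It satisfies Gutzwiller's formula with a remainder which decays exponentially in $t$. See [Fa2] for geodesic flows. These operators differ from the Weyl quantization, and the results do not estimate $R_J$.

**Cancellations due to randomness.** Neglecting the interferences between distinct orbits is Berry's diagonal approximation [Be], which is used together with the sum rule of [HO]. Gossart [Go1, Go2] proved a rigorous version for flat traces of transfer operators with a random roof function. Moy [Mo2] did so for random perturbations of Schrödinger operators, with periods up to a small multiple of $\log(1/\hbar)$.

**Aligned phases.** For a linear map the trace formula is exact [Ke]. For special values of $\hbar$ all its phases coincide at $t\simeq2t_E$, which produces revivals [HB, FND].

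### 1.3 Results and organisation of the paper

Our main result is Theorem 2. For a prevalent set of smooth perturbations,
$$|R_J|\le c\,\hbar^{J/2-\varepsilon}\qquad\text{for }1\le t\le Ct_E,$$
for all $J$, $C$, $\varepsilon>0$ and all admissible $\hbar$. The loss $\hbar^{-C}$ disappears, and the exponent is the conjectured one up to $\varepsilon$. The perturbation does not depend on $\hbar$.

Theorem 3 shows that an exceptional set is unavoidable. For $C\le2$ there are arbitrarily small smooth perturbations with
$$|R_J|\ge\hbar^{(J-C)/2+\varepsilon}$$
along a sequence of values of $\hbar$ and $t\le Ct_E$, and this exponent is optimal. For $J=C=2$ the error is then at least $\hbar^{\varepsilon}$ instead of $O(\hbar)$.

The idea of decorrelating actions by a random perturbation comes from the works quoted above. At large multiples of $t_E$ it meets an obstacle: distinct orbits can follow the same pieces of trajectory in a different order, as in [SR], and a smooth perturbation hardly distinguishes them. Lemma 3 shows that such partners are few. The lower bound uses another mechanism, a perturbation which preserves the classical actions on a large horseshoe but creates a quantum correction there.

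Section 2 recalls the model. Section 3 controls the dependence of the orbit data on the Hamiltonian. Sections 4 and 5 treat random perturbations and the horseshoe. The theorems are stated and proved in Section 6. Two lemmas are proved in the appendices.

## 2 Perturbed cat maps and their trace formula

### 2.1 Classical dynamics

Write $x=(q,p)$, $x\wedge x'=qp'-pq'$ and $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Fix $M_0=(m_{jk})\in SL(2,\mathbb Z)$ with trace $\tau>2$ and eigenvalues $e^{\pm\lambda}$. It is the time one map of a quadratic Hamiltonian $H_0$. For real $H\in C^\infty(\mathbb T^2)$, let $\phi_H^\sigma$ be the flow of $\dot q=\partial_pH$, $\dot p=-\partial_qH$. Set
$$M_H=\phi^1_H\circ M_0,\qquad\mathcal U=\{H:\|H\|_{C^2}<\varepsilon_0\},$$
where $\varepsilon_0$ is small and depends only on $M_0$.

For $H\in\mathcal U$, $t\ge1$ and $n\in\mathbb Z^2$, the equation $M_H^tx=x+n$ has a unique solution $x_{n,t}\in\mathbb R^2$. Each fixed point of $M_H^t$ on the torus is obtained once when $n$ runs over a set $\mathcal C_t$ of representatives of $\mathbb Z^2/(M_0^t-1)\mathbb Z^2$. We have $\#\mathcal C_t\le e^{\lambda t}$. The amplitude and the action of the orbit are
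$$w_{n,t}=|\det(D_{x_{n,t}}M_H^t-1)|^{-1/2},\qquad\mathcal A_{n,t}=\tfrac12n\wedge x_{n,t}+\int\Big(\tfrac12(p\,dq-q\,dp)-\mathcal H\,d\sigma\Big).$$
The integral follows the trajectory, with $\mathcal H$ alternately equal to $H_0$ and $H$.

We call **arc** a set $\{\phi_H^\sigma(y):0\le\sigma\le1\}$. The orbit $x_i=M_H^ix_{n,t}$ has $t$ arcs, joining $M_0x_i$ to $x_{i+1}$. They carry a measure of mass $t$ on $\mathbb T^2$:
$$\mu_{n,t}(f)=\sum_{i=0}^{t-1}\int_0^1f\big(\phi_H^\sigma(M_0x_i)\big)\,d\sigma .$$

### 2.2 Quantum dynamics

Let $\hbar=1/(2\pi N)$ with $N$ an even positive integer, and let $\mathrm{Op}$ be the Weyl quantization. Put
$$\hat M_H=e^{-i\mathrm{Op}(H)/\hbar}e^{-i\mathrm{Op}(H_0)/\hbar},\qquad\hat T_y=e^{-i(y_1\hat p-y_2\hat q)/\hbar}.$$
The operator $\hat M_H$ acts on $L^2(\mathbb R)$. It also acts on the $N$-dimensional space of tempered distributions fixed by all $\hat T_n$, $n\in\mathbb Z^2$, and $\mathrm{Tr}\,\hat M_H^t$ denotes the trace on that space.

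### 2.3 The trace formula at logarithmic times

For fixed $n,t$, and $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $x_{n,t}$, one has an asymptotic expansion
$$\mathrm{Tr}_{L^2(\mathbb R)}\big(\hat T_{-n}\hat M_H^t\mathrm{Op}(\chi)\big)\sim w_{n,t}\,e^{i\mathcal A_{n,t}/\hbar}\sum_{s\ge0}\hbar^sE_{s,n,t},\qquad E_{0,n,t}=1.\tag{1}$$
The coefficients $E_{s,n,t}$ are expressed through normal forms in [Fa, §5.3]. For even $J\ge0$ define
$$\Sigma_s=\sum_{n\in\mathcal C_t}w_{n,t}E_{s,n,t}\,e^{i\mathcal A_{n,t}/\hbar},\qquad R_J=\mathrm{Tr}\,\hat M_H^t-\sum_{0\le s<J/2}\hbar^s\Sigma_s .$$

**Theorem 1** (Faure [Fa, §6.1]). *Let $H\in\mathcal U$ and $C,K>0$, and let $J>2(K+C)$ be even. Then $R_J=O(\hbar^K)$ uniformly for $1\le t\le Ct_E$.*

Consequently, for all $J$ and $C$ there is an even $J'>J$ such that, for $t\le Ct_E$,
$$R_J=\tilde R_J+O_H(\hbar^{J/2+1}),\qquad\tilde R_J=\sum_{J/2\le s<J'/2}\hbar^s\Sigma_s.\tag{2}$$
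We shall apply (2) to one Hamiltonian at a time, so no uniformity in $H$ is needed.

Below, $N$ is large and $c$ denotes positive constants which may change from line to line. We write $X=O^*(Y)$ if $|X|\le c(\log N)^cY$, uniformly in $n$ and in $t\le Ct_E$.

## 3 Periodic orbit data as functions of the Hamiltonian

In this section $H$ ranges over a subset of $\mathcal U$ which is bounded in $C^\infty$. We write $\partial_W$ for the derivative with respect to $H$ in a direction $W$, taken in a bounded subset of $C^\infty$.

### 3.1 Expression with a generating function

The integer $m_{12}$ is non-zero, because $e^\lambda$ is irrational. Hence $M_H:(q,p)\mapsto(q',p')$ has a global generating function $S(q',q)$, equal to the action $\int p\,dq-\mathcal H\,d\sigma$ of the trajectory from $q$ to $q'$. Its Hessian is within $O(\varepsilon_0)$ of that of $(m_{22}q'^2-2qq'+m_{11}q^2)/(2m_{12})$. Moreover $\partial_WS$ is minus the integral of $W$ along the arc.

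By the WKB construction [Zw, Ch. 10], the kernel of $\hat M_H$ is microlocally
$$(2\pi\hbar)^{-1/2}e^{iS/\hbar}a,\qquad a\sim a_0(1+\hbar a_1+\hbar^2a_2+\cdots),$$
where $a_0$ is a constant multiple of $|\partial_q\partial_{q'}S|^{1/2}$. The $a_j$ solve transport equations along the arc, so they depend only on $H$ near that arc. As functions of $(q,p)$, the quantities $S''$, $\partial_WS$, $\log a_0$ and $a_j$ $(j\ge1)$ are periodic and depend smoothly on $H$. They are therefore uniformly bounded, with all their derivatives in $q,q'$ and $H$.

For $y\in\mathbb R^2$, define a function of $(q_0,\dots,q_{t-1})\in\mathbb R^t$ by
$$\Phi=\sum_{i=0}^{t-1}S(q_{i+1},q_i)-y_2q_0-\tfrac12y_1y_2,\qquad q_t=q_0+y_1 .$$
Its critical points correspond to the solutions of $M_H^tx=x+y$. With $Z$ the cyclic shift,
$$\Phi''=m_{12}^{-1}(\tau-Z-Z^{-1})+O(\varepsilon_0)$$
in operator norm on $\ell^\infty$. Since $\tau>2$, there is a unique critical point $q^*$, and $G=\Phi''(q^*)^{-1}$ is bounded uniformly in $t$ and $y$ on $\ell^\infty$. By symmetry it is also bounded on $\ell^1$. Hill's formula [MM] reads
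$$|\det(D_xM_H^t-1)|=|\det\Phi''(q^*)|\prod_i|\partial_q\partial_{q'}S(q^*_{i+1},q^*_i)|^{-1}.\tag{3}$$

Take $y=n$. The critical value is $\mathcal A_{n,t}$, so
$$\partial_W\mathcal A_{n,t}=-\mu_{n,t}(W).\tag{4}$$
The trace in (1) is an oscillatory integral with phase $\Phi$. Let $\Psi$ be $\Phi$ minus its second order Taylor polynomial at $q^*$. The stationary phase formula [Hö, Thm 7.7.5] gives the identity of formal series
$$\sum_s\hbar^sE_{s,n,t}=\Big[e^{\frac{i\hbar}2\langle G\partial,\partial\rangle}\Big(e^{i\Psi/\hbar}\prod_i\frac{a(q_{i+1},q_i)}{a_0(q^*_{i+1},q^*_i)}\Big)\Big]_{q=q^*}.\tag{5}$$

### 3.2 Uniform bounds

**Lemma 1.** *The coefficients $E_{s,n,t}$, and the derivatives $\partial_{W_1}\cdots\partial_{W_j}$ $(j\ge1)$ of $E_{s,n,t}$, $\mathcal A_{n,t}$ and $\log w_{n,t}$, are bounded by $ct^c$, with $c$ independent of $n$ and $t$.*

*Proof.* Consider sums of at most $ct^c$ products of at most $c$ factors, where each factor is an entry of $G$ or one of the bounded functions of §3.1 evaluated at some $(q^*_{i+1},q^*_i)$. Such sums are bounded by $ct^c$. This class is stable under $\partial_W$, because
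$$\partial_Wq^*=-G\,(\partial_W\nabla\Phi)(q^*),\qquad\partial_WG=-G\,\partial_W[\Phi''(q^*)]\,G .$$
It contains $\partial_W\mathcal A_{n,t}=\sum_i(\partial_WS)(q^*_{i+1},q^*_i)$. It contains $\partial_W\log w_{n,t}$, by (3) and $\partial_W\log|\det\Phi''|=\mathrm{tr}(G\,\partial_W\Phi'')$. Finally it contains $E_{s,n,t}$. Indeed $\Psi$ vanishes to third order, so the coefficient of $\hbar^s$ in (5) involves at most $2s$ factors $\Psi$ and at most $3s$ factors $\langle G\partial,\partial\rangle$. ∎

The next lemma is a uniform version of the sum rule of [HO].

**Lemma 2.** *We have $\sum_{n\in\mathcal C_t}w_{n,t}^2\le c$ for all $t\ge1$.*

*Proof.* Let $x(y)$ solve $M_H^tx=x+y$, and let $\mathcal J(y)$ be the determinant (3). The map $y\mapsto x(y)$ is a diffeomorphism of $\mathbb R^2$ with Jacobian $1/\mathcal J$. It satisfies $x(y+(M_0^t-1)m)=x(y)+m$ for $m\in\mathbb Z^2$, so it sends $\mathcal C_t+[0,1)^2$ onto a fundamental domain of $\mathbb Z^2$. Thus
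$$\sum_{n\in\mathcal C_t}\int_{n+[0,1)^2}\frac{dy}{\mathcal J(y)}=1 .$$
The vector $\partial_y\nabla\Phi$ has at most two non-zero entries, and they are bounded. Hence $\|\partial_yq^*\|_{\ell^1}\le c$. Differentiating (3) gives $|\nabla_y\log\mathcal J|\le c$. So each integral is comparable to $1/\mathcal J(n)=w_{n,t}^2$. ∎

## 4 Interferences between periodic orbits for a random Hamiltonian

### 4.1 The random perturbation

The functions $e_l(x)=\cos(2\pi l\cdot x)+\sin(2\pi l\cdot x)$, $l\in\mathbb Z^2$, form an orthonormal basis of $L^2(\mathbb T^2)$. Fix numbers $b_l>0$ such that
$$b_l=O(|l|^{-j})\ \text{ for every }j,\qquad\log(1/b_l)=o(|l|^{\kappa})\ \text{ for every }\kappa>0.\tag{6}$$
An example is $b_l=b\exp(-\log^2(2+|l|))$. Let the $\omega_l$ be independent and uniform in $[-1,1]$, and set
$$W_\omega=\sum_lb_l\,\omega_l\,e_l\in C^\infty(\mathbb T^2).$$
This is a Hilbert brick in the sense of [KH].

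We call $\mathcal K$ an **admissible family** if it is a compact convex subset of a finite dimensional subspace of $C^\infty(\mathbb T^2)$, and $H+W_\omega\in\mathcal U$ for all $H\in\mathcal K$ and $\omega\in[-2,2]^{\mathbb Z^2}$.

### 4.2 Orbits confined near a few arcs

**Lemma 3.** *Let $C,\varepsilon>0$. There are $A\ge1$ and $N_0$ with the following property. Let $N\ge N_0$, $1\le t\le Ct_E$ and $H\in\mathcal U$, and let $\Gamma\subset\mathbb T^2$ be a union of at most $(\log N)^2$ arcs. Then at most $N^\varepsilon$ fixed points of $M_H^t$ have their whole orbit within distance $(\log N)^{-A}$ of $\Gamma$.*

The proof is in Appendix A.

**Idea of the proof.** An arc is nearly straight, so it is transverse to the unstable or to the stable direction. In the first case the past of a point on the arc determines its near future. In the second case the future determines the near past. It is then enough to record which arc is visited at a sparse set of times, together with a small proportion of the itinerary.

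### 4.3 Moments of the periodic orbit sums

**Proposition 1.** *Let $\mathcal K$ be admissible, $C>0$, $s\ge0$ and $k\ge1$. Uniformly for $H\in\mathcal K$ and $1\le t\le Ct_E$,*
$$\mathbb E\,|\Sigma_s(H+W_\omega)|^{2k}\le cN .$$

The point is that the power of $N$ does not depend on $k$ or $C$.

*Proof.* Take $A$ from Lemma 3 with $\varepsilon=1/(2k)$, and put $\delta=(\log N)^{-A}$. Freeze the $\omega_l$ with $|l|>\delta^{-2}$. There remain $D=O^*(1)$ variables, and $\nabla$ denotes the gradient in these variables.

*Step 1: a smooth density.* Choose $\rho\in C_c^\infty(-2,2)$ with $\rho\ge\frac12\mathbf 1_{[-1,1]}$, $\int\rho\le1+1/D$ and $|\rho^{(j)}|\le c_jD^j$. The product $\rho^{\otimes D}$ has mass at most $e$, and each of its derivatives has $L^1$ norm $O^*(1)$. It suffices to bound $\int|\Sigma_s|^{2k}\rho^{\otimes D}$.

For $\mathbf n=(n_1,\dots,n_k)\in\mathcal C_t^k$, let $\mathcal A_{\mathbf n}$ and $\mu_{\mathbf n}$ be the sums of the $k$ actions and of the $k$ measures. Let $F_{\mathbf n}=\prod_jw_{n_j,t}E_{s,n_j,t}$. Then
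$$|\Sigma_s|^{2k}=\sum_{\mathbf n,\mathbf n'}F_{\mathbf n}\overline{F_{\mathbf n'}}\,e^{i\varphi/\hbar},\qquad\varphi=\mathcal A_{\mathbf n}-\mathcal A_{\mathbf n'} .$$
By Lemmas 1 and 2, the functions $F_{\mathbf n}$ and $\nabla\varphi$ are $O^*(1)$, as is each of their derivatives. In each term insert $1=\chi_1+(1-\chi_1)$, where $\chi_1=\chi_0(\hbar^{-1/2}|\nabla\varphi|^2)$ and $\chi_0$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

*Step 2: separated actions.* On the support of $1-\chi_1$ we have $|\nabla\varphi|\ge\hbar^{1/4}/2$. There, derivatives of order $j$ of $\chi_1$ are $O^*(\hbar^{-j/4})$, and those of $\nabla\varphi/|\nabla\varphi|^2$ are $O^*(\hbar^{-(j+1)/4})$. Integrate by parts $j$ times with the operator $-i\hbar|\nabla\varphi|^{-2}\,\nabla\varphi\cdot\nabla$. Each integral is then $O^*(\hbar^{j/2})$. There are at most $\hbar^{-2kC}$ pairs $(\mathbf n,\mathbf n')$, so their total is $O(1)$ if $j>4kC$.

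*Step 3: partner orbits.* Fix $\omega$, and write $\mathbf n\sim\mathbf n'$ if $|\nabla\varphi|\le\hbar^{1/4}$. This relation is symmetric. By (4) and (6), it implies
$$|(\mu_{\mathbf n}-\mu_{\mathbf n'})(e_l)|\le\hbar^{1/4}/b_l\le\hbar^{1/5}\qquad\text{for }|l|\le\delta^{-2}.$$
We claim that every point $y$ of the orbits in $\mathbf n'$ is within $\delta$ of the arcs of $\mathbf n$.

Suppose not. Take a rescaled bump function $f\ge0$, supported in the ball $B(y,\delta)$ and equal to $1$ on $B(y,\delta/2)$. Then $\mu_{\mathbf n}(f)=0$. On the other hand $y$ is the end of an arc of $\mathbf n'$ travelled with speed at most $1$, so $\mu_{\mathbf n'}(f)\ge\delta/2$. The coefficients of $f$ in the basis $(e_l)$ satisfy $|f_l|\le c\delta^2(1+\delta|l|)^{-6}$. Hence $\sum_l|f_l|\le c$ and $\sum_{|l|>\delta^{-2}}|f_l|\le c\delta^4$. We obtain
$$\delta/2\le c\hbar^{1/5}+ckt\delta^4 .$$
This is impossible for large $N$, since $t\le c/\delta$. The claim is proved.

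The tuple $\mathbf n$ has $kt\le(\log N)^2$ arcs. By Lemma 3, each component of $\mathbf n'$ can take at most $N^{1/(2k)}$ values, so $\mathbf n$ has at most $N^{1/2}$ partners. Using $2|F_{\mathbf n}F_{\mathbf n'}|\le|F_{\mathbf n}|^2+|F_{\mathbf n'}|^2$, and then Lemmas 1 and 2,
$$\sum_{\mathbf n\sim\mathbf n'}|F_{\mathbf n}F_{\mathbf n'}|\le N^{1/2}\Big(\sum_nw_{n,t}^2|E_{s,n,t}|^2\Big)^k=O^*(N^{1/2}).$$
This holds for every $\omega$, so it bounds the terms containing $\chi_1$. ∎

## 5 A horseshoe on which the errors add up

**Proposition 2.** *Let $0<C\le2$ and $\lambda/2<h_0<\lambda$. There are $h>h_0$, an even integer $t_0$, functions $H_*,W$ as small as we wish in $C^\infty(\mathbb T^2)$, a real number $\bar\beta\ne0$, and even integers $N_t\asymp e^{\lambda t/C}$ for $t\in t_0\mathbb N$, with the following property.*

*For $N=N_t$ we have $t\le Ct_E$. For every $s\ge0$ and every probability density $\chi\in C_c^\infty(0,1)$, as $t\to\infty$,*
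$$\int\chi(\zeta)\,\Sigma_s(H_*+\zeta W)\,d\zeta=Z_t\,t^s\Big(\frac{(i\bar\beta)^s}{s!}+o(1)\Big),\qquad Z_t\asymp e^{(h-\lambda/2)t}.\tag{7}$$
*One can also arrange that no map $M_{H_*+\zeta W}$, $0\le\zeta\le1$, is $C^1$ conjugate to $M_0$.*

The proof occupies this section. We use linear symplectic coordinates $(u,v)$ in which $M_0(u,v)=(e^\lambda u,e^{-\lambda}v)$, and we write $\mathbf u$ for the vector $\partial_u$. The Weyl calculus is covariant under this change of coordinates.

### 5.1 A perturbation which preserves the actions

Katok's approximation theorem [Ka], in the form stated in [ACW], gives a compact $M_0$-invariant set $\Lambda\subset\mathbb T^2$ with entropy $h>h_0$ which is totally disconnected, transitive and locally maximal. Let $\mathcal C_t^\Lambda\subset\mathcal C_t$ label the fixed points of $M_0^t$ in $\Lambda$. By Bowen's results [Bo] there is an even $t_0$ such that, along $t\in t_0\mathbb N$, we have $\#\mathcal C_t^\Lambda\asymp e^{ht}$ and these points equidistribute towards an ergodic measure $\mathfrak m$.

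Cover $\Lambda$ by finitely many small disjoint open sets. This gives $F\in C^\infty(\mathbb T^2)$ with $dF=dv$ near $\Lambda$. The function
$$P=\frac{F\circ M_0^{-1}-F}{e^\lambda-1}$$
also satisfies $dP=dv$ near $\Lambda$, and its sum over any periodic orbit of $M_0$ is zero. Let $\mathcal V_r$ be the open $r$-neighbourhood of $\Lambda$. Fix $r$ so small that $dP=dv$ on $\mathcal V_{3r}$ and every $M_0$-orbit contained in $\mathcal V_{3r}$ lies in $\Lambda$.

Let $0<\xi\ll r$ and $\xi'=-\xi/(e^\lambda-1)$. Near $\Lambda$, the map $\phi^1_{\xi P}$ is the translation by $\xi\mathbf u$. If $(x_i)$ is an $M_0$-orbit in $\Lambda$, then $(x_i+\xi'\mathbf u)$ is therefore an orbit of $M_{\xi P}$. Its arcs are segments going from
$$\Lambda_-=\Lambda+e^\lambda\xi'\mathbf u\qquad\text{to}\qquad\Lambda_+=\Lambda+\xi'\mathbf u .$$
On the segment ending at $x_i+\xi'\mathbf u$, the function $P$ is equal to $P(x_i)$. By (4), for $n\in\mathcal C_t^\Lambda$,
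$$\partial_\xi\mathcal A_{n,t}(\xi P)=-\sum_iP(x_i)=0.\tag{8}$$

### 5.2 Creating a quantum correction

Transport $\mathfrak m$ to $\Lambda_-$ by translation, and pick $z$ in its support. The sets $\Lambda_\pm$ are closed and totally disconnected, so the segment $[z,z+\xi\mathbf u]$ has an interior point outside both of them. Let $Q=I_u\times I_v$ be a small closed rectangle centred at that point and disjoint from $\Lambda_\pm$.

Take $g=\alpha(u)\gamma(v)$, smooth, real and supported in the interior of $Q$. Put
$$\psi_\eta=\phi_g^\eta,\qquad H_*=\xi\,P\circ\psi_\eta .$$
The flow of $H_*$ is conjugate to that of $\xi P$ by $\psi_\eta$, which is the identity near $\Lambda_\pm$. So $\phi^1_{H_*}$ is still the translation by $\xi\mathbf u$ near $\Lambda_-$. The orbits of §5.1 persist, and their amplitudes are unchanged.

Their actions are unchanged too. Indeed $\partial_\eta H_*$ is minus the derivative of $g$ along the flow of $H_*$, and $g$ vanishes at both ends of each arc, so (4) gives $\partial_\eta\mathcal A_{n,t}=0$. With (8), for $n\in\mathcal C_t^\Lambda$,
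$$\mathcal A_{n,t}(H_*)=\mathcal A_{n,t}(0),\qquad w_{n,t}(H_*)=\frac1{2\sinh(\lambda t/2)}.\tag{9}$$
The Weyl quantization, however, is sensitive to the conjugation.

**Lemma 4.** *Microlocally near $\Lambda_-$,*
$$e^{-i\mathrm{Op}(H_*)/\hbar}=e^{-i\xi\mathrm{Op}(P)/\hbar}\,\mathrm{Op}(1+i\hbar\beta+\hbar^2\beta_2+\cdots),$$
*with $\beta$ smooth and real. One can choose $\alpha,\gamma$ so that $\bar\beta=\int_{\Lambda_-}\beta\,d\mathfrak m\neq0$ for all small $\eta\ne0$.*

The proof is in Appendix B. We make such a choice.

Near the orbits labelled by $\mathcal C_t^\Lambda$, the map is affine. Hence $\Psi=0$ and $a_0$ is constant in (5). By Lemma 4, $a_1(q^*_{i+1},q^*_i)=i\beta(y_i)$, where $y_i\in\Lambda_-$ is the initial point of the corresponding arc.

Expand the product in (5) according to the set of indices at which a term other than $1$ is selected. A set with $j$ elements contributes $O(1)$ to $E_{s,n,t}$. It contributes nothing if $j>s$, and exactly the product of its factors $a_1$ if $j=s$. Therefore, uniformly in $n\in\mathcal C_t^\Lambda$,
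$$E_{s,n,t}=\frac1{s!}\Big(i\sum_{j=0}^{t-1}\beta(y_j)\Big)^s+O(t^{s-1}).\tag{10}$$

On a periodic orbit, the mean of $\beta$ equals the mean of its Birkhoff averages $\beta^{(L)}$ of any length $L$. By equidistribution, the average over $\mathcal C_t^\Lambda$ of $|t^{-1}\sum_j\beta(y_j)-\bar\beta|$ has upper limit at most $\int|\beta^{(L)}-\bar\beta|\,d\mathfrak m$. This tends to $0$ as $L\to\infty$, by ergodicity. So (10) gives
$$\sum_{n\in\mathcal C_t^\Lambda}E_{s,n,t}=\#\mathcal C_t^\Lambda\;t^s\Big(\frac{(i\bar\beta)^s}{s!}+o(1)\Big).\tag{11}$$

### 5.3 Alignment of the phases

We use the arithmetic of the linear map which underlies its short quantum periods [HB, Ke]. For even $t$, the number $k_t=\sinh(\lambda t/2)/\sinh\lambda$ is an integer, and
$$M_0^t-1=k_t\,M_0^{t/2}(M_0-M_0^{-1}),\qquad|\det(M_0-M_0^{-1})|=\tau^2-4 .$$
So for $H=0$ the point $k_t(\tau^2-4)\,x_{n,t}$ has integer coordinates, and $\mathcal A_{n,t}(0)=\frac12n\wedge x_{n,t}$.

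Let $N_t$ be the least multiple of $2k_t(\tau^2-4)$ which is at least $e^{\lambda t/C}$. For $N=N_t$ we get $e^{i\mathcal A_{n,t}(0)/\hbar}=1$ for all $n$, and $t\le Ct_E$. Since $k_t\asymp e^{\lambda t/2}$ and $C\le2$, we also have $N_t\asymp e^{\lambda t/C}$.

### 5.4 Elimination of the other orbits

Let $W\ge0$ be smooth, zero on $\mathcal V_r$ and positive outside $\mathcal V_{3r/2}$. Put $H_\zeta=H_*+\zeta W$.

The difference between the periodic orbits of $M_H$ and $M_0$ with the same label is a periodic solution of $z_{i+1}=M_0z_i+O(\|H\|_{C^1})$, hence is $O(\|H\|_{C^1})$. Take $\xi$, then $\eta$, then $W$ so small that for $H=H_\zeta$ this difference is less than $r$, and all arcs have diameter less than $r/2$.

If $n\in\mathcal C_t^\Lambda$, the arcs constructed above lie in $\mathcal V_r$. The term of index $n$ in $\Sigma_s$ is then independent of $\zeta$. By (9), (11) and §5.3, these terms add up to the right side of (7), with $Z_t=\#\mathcal C_t^\Lambda/(2\sinh(\lambda t/2))$.

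If $n\notin\mathcal C_t^\Lambda$, the linear orbit leaves $\mathcal V_{3r}$. The perturbed orbit then has a whole arc outside $\mathcal V_{3r/2}$, and (4) gives $\partial_\zeta\mathcal A_{n,t}\le-c$. By Lemma 1 and repeated integration by parts in $\zeta$, its contribution to (7) is $O^*(\hbar^j)$ for every $j$. There are at most $\hbar^{-C}$ such terms. This proves (7).

For the last assertion, choose at the outset a periodic orbit of $M_0$ disjoint from $\Lambda$. Take $F$ vanishing near it, and $r$ so small that it avoids $\overline{\mathcal V_{3r}}$. Add to $H_*$ a small multiple of $uv$, in coordinates centred at one point of this orbit and cut off near that point. Nothing above is affected, but the Lyapunov exponent of the orbit now differs from $\lambda$. This remains true for all $H_\zeta$ if $W$ is small enough, which excludes a $C^1$ conjugacy. ∎

## 6 The remainder of the trace formula

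### 6.1 Almost every perturbation

Recall from [HSY] that a Borel subset of $C^\infty(\mathbb T^2)$ is *shy* if some compactly supported probability measure gives zero mass to all its translates. Countable unions of shy sets are shy. A property is *prevalent* if it holds outside a shy set.

**Theorem 2.** *Let $\mathcal K$ be an admissible family. For almost every $\omega$, every Hamiltonian $H\in\mathcal K+W_\omega$ has the following property. For every even $J\ge0$ and all $C,\varepsilon>0$, there is $c>0$ such that*
$$\Big|\mathrm{Tr}\,\hat M_H^t-\sum_{0\le s<J/2}\hbar^s\Sigma_s\Big|\le c\,\hbar^{J/2-\varepsilon}\tag{12}$$
*for all even $N$ and all $1\le t\le Ct_E$. In particular this property is prevalent in $\mathcal U$.*

*Proof.* Fix $s$, $C$ and $\varepsilon$, and let $d$ be the dimension of $\mathcal K$. By Lemmas 1 and 2, $H\mapsto\Sigma_s(H+W_\omega)$ is Lipschitz on $\mathcal K$ with constant $O(N^{C+2})$, uniformly in $\omega$. Choose in $\mathcal K$ a net of mesh $N^{-C-2}$ with $O(N^{d(C+2)})$ points.

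By Proposition 1 and Markov's inequality, the probability that $|\Sigma_s|>N^\varepsilon$ at some point of the net, for some $t\le Ct_E$, is
$$O\big(N^{d(C+2)+2-2k\varepsilon}\big).$$
For large $k$ this is summable in $N$. By the Borel–Cantelli lemma, almost surely $|\Sigma_s|\le cN^\varepsilon$ on $\mathcal K+W_\omega$ for all $N$ and $t\le Ct_E$. Intersect these events over all $s$ and all rational $C,\varepsilon$. Then (2) gives (12).

Let $\mathcal E_j$ be the set of Hamiltonians with $\|H\|_{C^2}\le\varepsilon_0-1/j$ for which the property fails. It is a Borel set, since $R_J$ is continuous in $H$. Scale the $b_l$ so that $\|W_\omega\|_{C^2}<1/(2j)$ on $[-2,2]^{\mathbb Z^2}$. If $H+W_\omega\in\mathcal E_j$ for some $\omega$, then $\{H\}$ is admissible, and the first part shows that such $\omega$ form a null set. So each $\mathcal E_j$ is shy, and so is their union. ∎

**Remarks:**

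- For $J=2$ the theorem says that, at every multiple of the Ehrenfest time,
$$\mathrm{Tr}\,\hat M_H^t=\sum_{n\in\mathcal C_t}\frac{e^{i\mathcal A_{n,t}/\hbar}}{|\det(D_{x_{n,t}}M_H^t-1)|^{1/2}}+O(\hbar^{1-\varepsilon}).$$
- For $J=0$ it gives $|\mathrm{Tr}\,\hat M_H^t|\le cN^\varepsilon$. This excludes revivals at logarithmic times.
- The exceptional set is avoided by the *whole* of a typical translate of any admissible family, whatever its dimension.
- For fixed $t$, Dirichlet's approximation theorem gives a sequence of even $N$ along which all the phases tend to $1$. Along it, $\hbar^{-J/2}R_J\to\sum_nw_{n,t}E_{J/2,n,t}$. So the exponent cannot exceed $J/2$ unless this sum vanishes for every $t$.

### 6.2 The worst perturbations

**Theorem 3.** *Let $C,\varepsilon>0$.*

*(i) For every $H\in\mathcal U$ and every even $J\ge0$, we have $R_J=O(\hbar^{(J-C)/2-\varepsilon})$ for $1\le t\le Ct_E$.*

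*(ii) Suppose $C\le2$. There are $H_*,W$, as small as we wish in $C^\infty(\mathbb T^2)$, and a residual set of $\zeta\in[0,1]$ for which $H=H_*+\zeta W$ has the following properties. The map $M_H$ is not $C^1$ conjugate to $M_0$. For every even $J\ge0$ there are infinitely many pairs $(N,t)$ with $1\le t\le Ct_E$ and*
$$|R_J|\ge\hbar^{(J-C)/2+\varepsilon}.$$

*Proof.* (i) By the Cauchy–Schwarz inequality and Lemmas 1 and 2,
$$|\Sigma_s|\le ct^c(\#\mathcal C_t)^{1/2}=O^*(\hbar^{-C/2}).$$
Insert this in (2).

(ii) We may assume $\varepsilon<C/2$. Apply Proposition 2 with $h_0=\lambda(1-\varepsilon/2)$, and take $N=N_t$. Then $Z_t\asymp\hbar^{-C(h/\lambda-1/2)}$, where $C(h/\lambda-1/2)>C/2-\varepsilon$. Since $\hbar t^j\to0$ for every $j$, the term $s=J/2$ dominates the average of $\tilde R_J$. By (7), for each density $\chi$ and all large $t\in t_0\mathbb N$,
$$\Big|\int\chi(\zeta)\,\tilde R_J(H_*+\zeta W)\,d\zeta\Big|>2\hbar^{(J-C)/2+\varepsilon}.$$

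For $j\ge1$, consider the set of $\zeta$ such that $|\tilde R_J|>2\hbar^{(J-C)/2+\varepsilon}$ for some $t\ge j$ in $t_0\mathbb N$. It is open. It is also dense, because $\chi$ may be supported in any interval. By Baire's theorem the intersection of these sets over $j$ and $J$ is residual. For each $\zeta$ in this intersection, the error in (2) is eventually smaller than $\hbar^{(J-C)/2+\varepsilon}$, and the result follows. ∎

**Remarks:**

- Part (i) uses no cancellation. It only makes precise the size of the individual terms, which is already discussed in [Fa, §6]. Part (ii) shows that for $C\le2$ no cancellation can be proved for all maps.
- With $J=0$ and $C=2$, we obtain genuinely non linear Anosov maps with $|\mathrm{Tr}\,\hat M_H^t|\ge\hbar^{-1+\varepsilon}$ for infinitely many $N$, at times $t=2t_E+O(1)$. The trivial upper bound is $N=1/(2\pi\hbar)$. Thus a partial form of the revivals of the linear map survives.

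## 7 Conclusion

The compensation of errors conjectured in [Fa] holds for almost every smooth perturbation, up to a factor $\hbar^{-\varepsilon}$, at all logarithmic times and at every order of truncation. It is not a consequence of uniform hyperbolicity alone, since Theorem 3 gives Anosov maps for which it fails by a power of $\hbar$.

Several questions remain open here. Theorem 2 does not apply to a prescribed Hamiltonian, such as the numerical example $H=0.01\cos(2\pi q)$ of [Fa], and condition (6) excludes real analytic random perturbations. We have not replaced $\hbar^{-\varepsilon}$ by a power of $t$, nor determined the worst exponent for $C>2$. The range of time is still that of Theorem 1.

## Appendix A. Proof of Lemma 3 on orbits confined near a few arcs

### A.1 Cone estimates

Decompose vectors as $z=z^u+z^s$ along the unstable and stable directions of $M_0$. We use the norm $|z|=\max(|z^u|,|z^s|)$; the change of norm is absorbed by increasing $A$. Put $L=2e^\lambda$ and $\theta=e^{-\lambda/2}$. Fix $r>0$ such that all non-zero lattice vectors have norm larger than $(L+1)r$.

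Let $z'=M_H(x+z)-M_H(x)=(M_0+O(\varepsilon_0))z$. For small $\varepsilon_0$ we have:

(a) $L^{-1}|z|\le|z'|\le L|z|$.

(b) If $|z^s|\le3|z^u|$, then $|z'^s|\le3|z'^u|$ and $|z'^u|\ge\theta^{-1}|z^u|$. The same holds for $M_H^{-1}$ with $u$ and $s$ exchanged.

(c) Every arc has diameter at most $r/2$. Either all its chords satisfy $|z^u|\le2|z^s|$ (*stable type*), or all satisfy $|z^s|\le2|z^u|$ (*unstable type*).

For (c), let $X$ be the Hamiltonian vector field. The velocity along the arc is $D\phi_H^\sigma X(y)=X(y)+O(\varepsilon_0|X(y)|)$, so every chord has nearly the direction of $X(y)$. We assign one type to each arc.

Say that two orbits $(x_i)$, $(y_i)$ on the torus are **close** on an interval of times if their distance there is at most $r$. By the choice of $r$, their shortest differences $z_i$ then evolve by $z\mapsto z'$. By (b), two orbits which are close on all of $\mathbb Z$ coincide.

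### A.2 Propagation of closeness

Fix an integer $B\ge1$ with $3L\theta^B\le1$. Let $j\ge1$, and suppose $6\delta\le r\theta^{Bj}$.

**Forward rule.** *If $x_i$ and $y_i$ are within $\delta$ of the same arc of stable type, and the orbits are close on $[i-Bj,i]$, then they are close on $[i,i+j]$.*

Indeed $z_i$ differs from a chord by at most $2\delta$, so $|z_i^u|\le2|z_i^s|+6\delta$. If $|z_i^s|\le6\delta$, then $|z_i|\le18\delta\le3r\theta^{Bj}$. Otherwise $|z_i^u|\le3|z_i^s|$, and (b) applied backwards gives $|z_i^s|\le r\theta^{Bj}$. In both cases $|z_i|\le3r\theta^{Bj}\le rL^{-j}$, and (a) concludes.

Reversing time gives the second rule.

**Backward rule.** *If $x_i$ and $y_i$ are within $\delta$ of the same arc of unstable type, and the orbits are close on $[i,i+Bj]$, then they are close on $[i-j,i]$.*

### A.3 Coding of the orbits

Let $m$ be a large integer, to be fixed independently of $N$. Put
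$$\ell=m\lceil\log\log N\rceil,\qquad K=\lceil t/\ell\rceil,\qquad I_k=[k\ell,(k+1)\ell].$$
Choose $A=A(m)$ so that $\delta=(\log N)^{-A}$ satisfies $6\delta\le r\theta^{Bm\ell}$ for large $N$. Fix a finite partition of the torus into cells of diameter at most $r$.

To a $t$-periodic orbit which stays within $\delta$ of $\Gamma$ we attach a code in two parts.

1. For each $k\in\{0,\dots,K\}$, record an arc of $\Gamma$ within $\delta$ of $x_{k\ell}$. Call $k$ stable or unstable according to the type of this arc. A *long run* is a maximal interval of unstable indices with at least $m$ elements.
2. Record the cells visited during $I_k$ for $-Bm\le k<m$. For each long run, with last element $k_1$, also record them for $k_1\le k<k_1+B$.

The code determines the orbit. To see this, take two orbits with the same code. They are close on all the recorded blocks. Apply the backward rule with $j=\ell$ at the successive indices of a long run, starting from the last one. This shows that they are close on $I_k$ for every $k$ in a long run.

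Now let $m\le k\le K$, and suppose that they are close on $I_{-Bm},\dots,I_{k-1}$. If one of the indices $k-m+1,\dots,k$ is stable, the forward rule at that index, with $j=m\ell$, gives closeness on $I_k$. Otherwise $k$ belongs to a long run, and the same conclusion holds. By induction the orbits are close on $[0,t]$. By periodicity they are close on $\mathbb Z$, so they coincide.

There are at most $(K+1)/m$ long runs. The logarithm of the number of codes is therefore at most
$$2(K+1)\log\log N+c\,\ell\Big((B+1)m+\frac{B(K+1)}m\Big)\le c\Big(\frac tm+m^2\log\log N\Big),$$
with $c$ independent of $m$. Since $t\le Ct_E$, this is at most $\varepsilon\log N$ if we take first $m$ and then $N$ large enough. ∎

## Appendix B. Proof of Lemma 4 on the quantum correction

The correction computed here is the analogue, for an open trajectory, of the term of order $\hbar^2$ in the Bohr–Sommerfeld rules [CdV].

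### B.1 Conjugation of the Hamiltonian

With $\{g,f\}=g_vf_u-g_uf_v$, the Moyal formula [Zw, Ch. 4] gives
$$\frac i\hbar[\mathrm{Op}(g),\mathrm{Op}(f)]=\mathrm{Op}\Big(\{g,f\}-\frac{\hbar^2}{24}\{g,f\}_3+O(\hbar^4)\Big),$$
$$\{g,f\}_3=g_{vvv}f_{uuu}-3g_{uvv}f_{uuv}+3g_{uuv}f_{uvv}-g_{uuu}f_{vvv}.$$
Let $U_\eta=e^{-i\eta\mathrm{Op}(g)/\hbar}$. Differentiate $U_\eta\mathrm{Op}(P\circ\psi_\eta)U_\eta^{-1}$ in $\eta$, and use $\partial_\eta(P\circ\psi_\eta)=\{g,P\circ\psi_\eta\}$. The Poisson brackets cancel, and Egorov's theorem gives
$$U_\eta\mathrm{Op}(P\circ\psi_\eta)U_\eta^{-1}=\mathrm{Op}(P+\hbar^2\varrho+\cdots),\qquad\varrho=\frac1{24}\int_0^\eta\{g,P\circ\psi_{\eta'}\}_3\circ\psi_{\eta'}^{-1}\,d\eta' .$$
Here the dots denote a full expansion in higher powers of $\hbar$. The function $\varrho$ is real and supported in $Q$. On $Q$ we have $P\circ\psi_{\eta'}=v+\mathrm{const}-\eta'g_u+O(\eta'^2)$, so
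$$\varrho=-\frac{\eta^2}{48}\{g,g_u\}_3+O(\eta^3).$$

The operator $U_\eta$ is microlocally the identity near $\Lambda_\pm$. Near $\Lambda_-$ we may therefore replace $e^{-i\mathrm{Op}(H_*)/\hbar}$ by $e^{-i\xi\mathrm{Op}(P+\hbar^2\varrho+\cdots)/\hbar}$. Duhamel's expansion with respect to $e^{-i\xi\mathrm{Op}(P)/\hbar}$ gives the first assertion of the lemma, with
$$\beta(y)=-\int_0^\xi\varrho(y+\sigma\mathbf u)\,d\sigma .$$

### B.2 The mean value of $\beta$

For $g=\alpha(u)\gamma(v)$, the identities $\int\alpha\alpha''''=-\int\alpha'\alpha'''=\|\alpha''\|_{L^2}^2$ give
$$\int\{g,g_u\}_3\,du=\|\alpha''\|_{L^2}^2\,(2\gamma\gamma'''+6\gamma'\gamma'')=\|\alpha''\|_{L^2}^2\,(\gamma^2)''' .$$

Let $Y$ be the compact set of $y\in\Lambda_-$ whose segment $[y,y+\xi\mathbf u]$ meets $Q$. Such a segment crosses $Q$ completely, since its ends lie outside $Q$. Let $\nu$ be the image of $\mathfrak m|_Y$ under the local coordinate $v$. Then
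$$\bar\beta=\frac{\eta^2}{48}\|\alpha''\|_{L^2}^2\int(\gamma^2)'''\,d\nu+O(\eta^3).$$
Take any $\alpha\ne0$. It remains to find $\gamma$ for which the integral is non-zero.

The set $Y$ contains a neighbourhood of $z$ in $\Lambda_-$, so $\nu$ charges the interior of $I_v$. Moreover $Y$ has diameter $O(\xi)$, and the locally maximal set $\Lambda$ has local product structure. For small $\xi$ it follows that $(u(z),v(y))\in\Lambda_-$ for every $y\in Y$. Since $\Lambda_-$ is totally disconnected, the support of $\nu$ contains no interval.

Suppose that $\int(\gamma^2)'''d\nu=0$ for every real smooth $\gamma$ supported in the interior of $I_v$. By polarization, $\int f'''d\nu=0$ for every such test function $f$. Then $\nu$ has a polynomial density in the interior of $I_v$. This density vanishes on a subinterval, hence everywhere, which is a contradiction. ∎
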